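\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\FS}{[\omega]^{<\omega}}
\newcommand{\bS}{\mathbf{\Sigma}^0}
\newcommand{\bP}{\mathbf{\Pi}^0}
\newcommand{\bD}{\mathbf{\Delta}^0}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dom}{dom}

\begin{document}

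\title{Suprema of canonical ideals and the Borel separation rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
G. Debs and J. Saint Raymond introduced canonical ideals $\fin_\alpha$ of Borel separation rank $\alpha$. A. Kwela proved that the ideals $\fin_n$, $n<\omega$, have a Kat\v{e}tov supremum of class $\bS_\omega$ and rank $\omega$ which contains no isomorphic copy of $\fin_\omega$. He conjectured that a supremum of class $\bS_\lambda$ and rank $\lambda$ exists at every countable limit ordinal $\lambda$.

We prove this conjecture and show that the supremum never contains a copy of $\fin_\lambda$. We then determine which canonical ideals an ideal of a given rank can contain: whenever $3\leq\alpha\leq\xi+1<\omega_1$, some Borel ideal of rank $\xi$ contains a copy of $\fin_\beta$ exactly for $0<\beta<\alpha$. For limit $\xi$ this ideal can be taken in $\bS_\xi$.
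\end{abstract}

\maketitle

\section{Introduction}

The Borel separation rank of an analytic ideal $\I$, due to G. Debs and J. Saint Raymond \cite{Debs}, is the ordinal
$$\rk(\I)=\min\{\xi<\omega_1:\ \text{some }\bS_{1+\xi}\text{ set contains }\I\text{ and misses }\I^\star\},$$
where $\I^\star$ is the dual filter. It determines which functions on a zero-dimensional Polish space are $\I$-pointwise limits of continuous functions. The same paper introduces ideals $\fin_\alpha$ of rank $\alpha$, for $0<\alpha<\omega_1$, and proposes them as tests for the rank. We write $\J\sqsubseteq\I$ if $\I$ contains an isomorphic copy of $\J$, and $\leq_K$ for the Kat\v{e}tov order.

\begin{conjecture}[{\cite[Conjecture 7.8]{Debs}}]\label{DSR}
An analytic ideal $\I$ has rank at least $\alpha$ exactly when $\fin_\alpha\sqsubseteq\I$.
\end{conjecture}

This holds for $\alpha\leq2$ (\cite[Theorem 7.5]{Debs}; see also \cite{Reclaw}). A. Kwela \cite{Kwela} refuted it for $\alpha=\omega$ by means of a $\bS_\omega$ ideal $\fin'_\omega$ of rank $\omega$ with $\fin_\omega\not\sqsubseteq\fin'_\omega$. He showed that $\fin'_\omega$ is a least upper bound of the ideals $\fin_n$ and expected such bounds at all limit levels.

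\begin{conjecture}[{\cite[Conjecture 5.3]{Kwela}}]\label{KC}
If $0<\lambda<\omega_1$ is a limit ordinal, then for some $\bS_\lambda$ ideal $\fin'_\lambda$ of rank $\lambda$ and all ideals $\I$ these statements are equivalent:
\begin{itemize}
\item[(a)] $\fin'_\lambda\sqsubseteq\I$;
\item[(b)] $\fin'_\lambda\leq_K\I$;
\item[(c)] $\fin_\beta\sqsubseteq\I$ for every successor $\beta<\lambda$;
\item[(d)] $\fin_\beta\leq_K\I$ for every successor $\beta<\lambda$.
\end{itemize}
\end{conjecture}

Later Kwela \cite{Kwela2} found a $\bS_6$ ideal of rank greater than $2$ without a copy of $\fin_3$. Recently J. Pelayo G\'omez \cite{Pelayo} gave a new proof of $\fin_\omega\not\leq_K\fin'_\omega$ using a nested union of copies of the ideals $\fin_n$. He notes that the first case of Conjecture \ref{KC} not covered by these results is $\lambda=\omega\cdot2$.

Our first result extends Kwela's theorem to all limit ordinals.

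\begin{theorem}\label{A}
Conjecture \ref{KC} is true. Moreover, for every limit $0<\lambda<\omega_1$ we have $\fin'_\lambda\sqsubseteq\fin_\lambda$ and $\fin_\lambda\not\leq_K\fin'_\lambda$.
\end{theorem}

A Kat\v{e}tov supremum can be obtained from a product of filters (cf. \cite{Blass}), so the difficulty in Conjecture \ref{KC} lies in the Borel class. If one amalgamates independent copies, as in \cite{Kwela}, the complexity estimates add up, and they may exceed $\lambda$ unless $\lambda$ is a power of $\omega$. We instead let each new copy reuse the previous ones.

Our second result describes exactly how far Conjecture \ref{DSR} can fail. For an analytic ideal $\I$ let
$$\kappa(\I)=\min\{\alpha>0:\ \fin_\alpha\not\sqsubseteq\I\}.$$
Then $\fin_\beta\sqsubseteq\I$ if and only if $\beta<\kappa(\I)$ (see Subsection \ref{canonical}). In this notation Kwela's theorem gives $\rk(\fin'_\omega)=\kappa(\fin'_\omega)=\omega$.

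\begin{theorem}\label{B}
Let $\xi,\alpha<\omega_1$. An analytic ideal $\I$ with $\rk(\I)=\xi$ and $\kappa(\I)=\alpha$ exists if and only if
$$(\xi,\alpha)=(1,2)\qquad\text{or}\qquad3\leq\alpha\leq\xi+1.$$
In these cases $\I$ can be chosen Borel. If in addition $\alpha$ is limit or $\alpha+\omega\leq\xi$ (in particular, if $\xi$ is limit and $\alpha\leq\xi$), then $\I$ can be chosen in $\bS_\xi$.
\end{theorem}

In both theorems the index of the Borel class cannot be lowered, by the definition of the rank.

Section 2 fixes the notation. In Section 3 we express containment of a Fubini power of $\fin$ in terms of sparse finite sets. Section 4 constructs $\fin'_\lambda$ and separates it from $\fin_\lambda$, and Section 5 completes the proof of Theorem \ref{A}. Theorem \ref{B} is proved in Section 6.

\section{Preliminaries}

\subsection{Basic notions}

Ideals are proper, live on infinite countable sets and contain all finite sets. The letter $\lambda$ always denotes a nonzero countable limit ordinal. A statement holds for \emph{$\I$-almost all} points if it holds on a set from $\I^\star$. For an ultrafilter $\U$, the words \emph{$\U$-almost all} refer to a set from $\U$.

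We write $\J\leq_K\I$ if some $h:\dom(\I)\to\dom(\J)$ satisfies $h^{-1}[A]\in\I$ for all $A\in\J$, and $\J\sqsubseteq\I$ if $h$ can be chosen bijective. The continuous map $A\mapsto h^{-1}[A]$ sends $\J$ into $\I$ and $\J^\star$ into $\I^\star$. Hence the rank is monotone with respect to $\leq_K$.

A map between Polish spaces is of \emph{finite class} if it is $\bS_n$-measurable for some $n<\omega$. Such maps are closed under composition and under forming finite tuples. They pull $\bS_\eta$ sets back to $\bS_{n+\eta}$ sets, so for infinite $\eta$ their preimages preserve $\bS_\eta$ and $\bD_\eta$. If $\pi$ is a partial function between countable sets, then $A\mapsto\pi[A]$ is of finite class.

\subsection{Fubini powers}

For $A\subseteq X\times Y$ put $A_x=\{y:(x,y)\in A\}$, and similarly for disjoint sums. Recall that $A\in\J\otimes\I$ means $\{x:A_x\notin\I\}\in\J$.

Kat\v{e}tov's ideals $\fin^\gamma$ \cite{Katetov} live on sets $D_\gamma$ of finite sequences. We start with the auxiliary objects $D_0=\{\emptyset\}$ and $\fin^0=\{\emptyset\}$, and put:
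\begin{itemize}
\item $D_{\gamma+1}=\omega\times D_\gamma$, and $A\in\fin^{\gamma+1}$ if $A_n\in\fin^\gamma$ for all large enough $n$;
\item $D_\lambda=\sum_{0<\delta<\lambda}D_\delta$, and $A\in\fin^\lambda$ if $A_\delta\in\fin^\delta$ for all large enough $\delta<\lambda$.
\end{itemize}
Thus $\fin^1=\fin$ and $D_k=\omega^k$ for finite $k$. By induction, $\fin^\gamma$ is $\bS_{2\gamma+1}$. Here and below $k\gamma$ is the ordinal product $k\cdot\gamma$, so $k\gamma<\gamma+\omega$ for finite $k$.

\subsection{Canonical ideals}\label{canonical}

For $0<\beta\leq\gamma$ define a partial map $\pi_{\beta,\gamma}$ from $D_\gamma$ to $D_\beta$. Let $\pi_{\beta,\beta}$ be the identity and
$$\pi_{\beta,\gamma+1}(n,y)=\pi_{\beta,\gamma}(y)\quad(\beta\leq\gamma),\qquad \pi_{\beta,\lambda}(\delta,y)=\pi_{\beta,\delta}(y)\quad(\beta\leq\delta<\lambda).$$
By induction on the largest index:
\begin{itemize}
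\item[(P1)] $\pi_{\beta,\gamma}^{-1}[C]\in(\fin^\gamma)^\star$ for every $C\in(\fin^\beta)^\star$;
\item[(P2)] $\pi_{\beta,\delta}$ extends $\pi_{\beta,\gamma}\circ\pi_{\gamma,\delta}$ whenever $\beta\leq\gamma\leq\delta$.
\end{itemize}
The canonical ideals are $\fin_{\gamma+1}=\fin^{1+\gamma}$ and the inductive limits
$$\fin_\lambda=\{A\subseteq D_\lambda:\ \pi_{\beta,\lambda}[A]\in\fin^\beta\text{ for some }0<\beta<\lambda\}.$$
By (P1) and (P2), a witness $\beta$ can be replaced by any larger one, and $\fin_\lambda\subseteq\fin^\lambda$. So $\fin_\lambda$ is a $\bS_\lambda$ ideal.

As observed in \cite{Kwela}, the domains of the maps $\pi_{\beta,\gamma}$ are not specified in \cite{Debs}. We take the largest ones, as \cite{Kwela} does for $\lambda=\omega$. Smaller domains only enlarge the inductive limit, so $\fin_\lambda\not\leq_K\fin'_\lambda$ will follow for those variants too.

Total extensions of the maps $\pi_{\beta,\gamma}$ witness $\fin^\beta\leq_K\fin^\gamma$ for $\beta\leq\gamma$ and $\fin^\beta\leq_K\fin_\lambda$ for $\beta<\lambda$. Consequently, $\fin_\beta\leq_K\fin_\alpha$ for $\beta\leq\alpha$. We use two results of Debs and Saint Raymond.

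\begin{theorem}[{\cite[Theorems 6.5 and 7.5]{Debs}}]\label{ranks}
For $0<\alpha<\omega_1$ we have $\rk(\fin_\alpha)=\alpha$. Every analytic ideal $\I$ with $\rk(\I)\geq2$ satisfies $\fin_2\sqsubseteq\I$.
\end{theorem}

The next lemma is essentially contained in \cite{Kat}. We include the short proof.

\begin{lemma}\label{kat}
Let $\I$ and $\J$ be ideals.
\begin{itemize}
\item[(a)] If $\fin^2\leq_K\I$ and an injection witnesses $\J\leq_K\I$, then $\J\sqsubseteq\I$.
\item[(b)] If $\fin_\alpha\leq_K\I$, then $\fin_\alpha\sqsubseteq\I$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): Let $h$ be the injection. Since $\fin^2\not\leq_K\fin$, there is an infinite $C\in\I$. Redefine $h$ on $C$ so that it maps $C$ bijectively onto $\dom(\J)\setminus h[\dom(\I)\setminus C]$.

(b): We may assume $\alpha\geq2$. For $\gamma>0$ the last entry of a point of $D_\gamma$ is an arbitrary natural number. Let $A^\downarrow$ be the closure of $A$ under decreasing this entry. By induction, $A\in\fin^\gamma$ implies $A^\downarrow\in\fin^\gamma$. The same holds for $\fin_\lambda$, as $\pi_{\beta,\lambda}[A^\downarrow]=\pi_{\beta,\lambda}[A]^\downarrow$. Given a witness $h$ for $\fin_\alpha\leq_K\I$, increase the last entries of its values to obtain an injection $h'$. Then $h'^{-1}[A]\subseteq h^{-1}[A^\downarrow]$, so (a) applies.
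\end{proof}

\section{When does an ideal contain a Fubini power?}

From now on $f$ and $g$ range over strictly increasing functions from $\omega$ to $\omega$.

\begin{definition}
A set $s\in\FS$ is \emph{$f$-sparse} if $a>f(0)$ for all $a\in s$, and $b>f(a)$ for all $a<b$ in $s$. Let $\cS$ consist of all $A\subseteq\FS$ which, for some $f$, have no $f$-sparse member.
\end{definition}

Subsets of $f$-sparse sets are $f$-sparse. We will also use the following observation.
\begin{itemize}
\item[(S)] If $t\neq\emptyset$ is $f$-sparse and $r$ is $(f+f(\max t))$-sparse, then $t\cup r$ is an $f$-sparse end extension of $t$.
\end{itemize}

For $A\subseteq\FS$ let $A_{(n)}=\{t\subseteq(n,\infty):\{n\}\cup t\in A\}$. By a \emph{tree} we mean a family $T\subseteq\FS$ which is closed under initial segments and well-founded, i.e., every infinite set has a finite initial segment outside $T$. Its height is given by $\hgt(\emptyset)=0$ and
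$$\hgt(T)=\sup_n\left(\hgt(T_{(n)})+1\right)\quad\text{for }T\neq\emptyset.$$
By induction, the height is monotone and $\hgt(T\cup T')=\max\{\hgt(T),\hgt(T')\}$.

For $s=\{s_0<s_1<\dots\}\in\FS$ let $\theta(s)=\{s_3,s_7,s_{11},\dots\}$. For a tree $T$ put
\begin{align*}
T^\wedge&=\{\emptyset\}\cup\{s\neq\emptyset:\ s\setminus\{\max s\}\in T\},\\
T^+&=\{s:\ s\setminus\{a\}\in T\text{ for some }a\in\omega\}.
\end{align*}

\begin{lemma}\label{heights}
If $T$ is a tree of height $\gamma$, then $T^\wedge$, $T^+$ and $\theta^{-1}[T]$ are trees of heights at most $1+\gamma$, $\gamma+1$ and $4\gamma+3$, respectively.
\end{lemma}

\begin{proof}
All three families are closed under initial segments. We use induction on $\gamma$, the case $T=\emptyset$ being clear. The first two bounds follow from
$$(T^\wedge)_{(n)}\subseteq(T_{(n)})^\wedge\quad\text{and}\quad(T^+)_{(n)}\subseteq T\cup(T_{(n)})^+.$$
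The iterated section of $\theta^{-1}[T]$ at $n_0<n_1<n_2<n_3$ lies in $\theta^{-1}[T_{(n_3)}]$, whose height is at most $4\hgt(T_{(n_3)})+3<4\gamma$. So the threefold sections have height at most $4\gamma$, which gives the third bound.
\end{proof}

\begin{lemma}\label{complexity}
If $T$ is a tree of height $\gamma$, then $\cS\cap\cP(T)$ is $\bS_{2\gamma+1}$ in $\cP(T)$.
\end{lemma}

\begin{proof}
This follows by induction from the equivalence, valid for all $A\subseteq\FS$,
\begin{equation}\label{rec}
A\in\cS\iff\emptyset\notin A\text{ and }A_{(n)}\in\cS\text{ for all large enough }n.
\end{equation}
To prove it, suppose first that $f$ witnesses $A\in\cS$. Then $\emptyset\notin A$, and by (S) the function $f+f(n)$ witnesses $A_{(n)}\in\cS$ for $n>f(0)$.

Conversely, let $\emptyset\notin A$ and let $f_n$ witness $A_{(n)}\in\cS$ for $n>N$. Put $f(i)=N+i+\sum_{N<n\leq i}f_n(i)$. If $s$ is $f$-sparse with minimum $n$, then $n>N$ and $s\setminus\{n\}$ is $f_n$-sparse. Hence $s\notin A$.
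\end{proof}

\begin{definition}
A map $z:\dom(\I)\to\FS$ is \emph{$\I$-sparse} if, for each $f$, the set $z(x)$ is $f$-sparse for $\I$-almost all $x$. If moreover $z(x)\notin T$ for $\I$-almost all $x$, we say that \emph{$\I$ escapes $T$} (by $z$).
\end{definition}

Changing $z$ on a set from $\I$, we can always arrange that $z(x)\notin T$ for all $x$. If $\J$ escapes $T$ by $z$ and $h$ witnesses $\J\leq_K\I$, then $\I$ escapes $T$ by $z\circ h$.

\begin{lemma}\label{escape}
Let $k\in\omega$ and $k+\hgt(T)\leq\gamma$. Then $\fin^\gamma$ escapes $T$ by some map $z$. If $k>0$, we may also require that, for almost all $x$, no element of $z(x)$ exceeds the first entry of $\pi_{k,\gamma}(x)$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$. If $T=\emptyset$, let $z$ be constantly $\emptyset$. Otherwise $k+\hgt(T_{(n)})<\gamma$ for all $n$. For $k+\hgt(T_{(n)})\leq\delta<\gamma$ let $z_{n,\delta}$ be given by the induction hypothesis for $T_{(n)}$ and $\delta$.

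If $\gamma=\delta+1$, put $z(n,y)=\{n\}\cup z_{n,\delta}(y)$. If $\gamma$ is limit, choose $0<\gamma_0<\gamma_1<\dots$ cofinal in $\gamma$ with $\gamma_n\geq k+\hgt(T_{(n)})$. Put $z(\delta,y)=\{n\}\cup z_{n,\delta}(y)$ for $\gamma_n\leq\delta<\gamma_{n+1}$, and define $z$ arbitrarily for $\delta<\gamma_0$.

Fix $f$ and $n>f(0)$. For $\fin^\delta$-almost all $y$ the set $z_{n,\delta}(y)$ is $(f+f(n))$-sparse and lies outside $T_{(n)}$. For such $y$ the set $\{n\}\cup z_{n,\delta}(y)$ is $f$-sparse and lies outside $T$. If $k>0$, then for almost all $y$ the first entry of $\pi_{k,\delta}(y)$ bounds $z_{n,\delta}(y)$ and, by (P1), is at least $n$. So $z$ is as required.
\end{proof}

For the converse we use standard Schreier-type trees. Put $(\gamma+1)[n]=\gamma$, and for each $\lambda$ fix $0<\lambda[0]<\lambda[1]<\dots$ cofinal in $\lambda$. Let $T_0=\emptyset$ and, for $\gamma>0$,
$$T_\gamma=\{\emptyset\}\cup\{\{n\}\cup t:\ n\in\omega,\ t\in T_{\gamma[n]},\ t\subseteq(n,\infty)\}.$$
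Then $T_\gamma$ is a tree of height at most $\gamma$.

\begin{proposition}\label{char}
For an ideal $\I$ and $0<\gamma<\omega_1$ the following are equivalent:
\begin{itemize}
\item[(a)] $\fin^\gamma\leq_K\I$;
\item[(b)] $\I$ escapes every tree of height at most $\gamma$;
\item[(c)] $\I$ escapes $T_\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
(a)$\implies$(b) follows from Lemma \ref{escape}, and (b)$\implies$(c) is trivial.

(c)$\implies$(a): We define $q_\gamma:\FS\setminus T_\gamma\to D_\gamma$ recursively, with $q_0$ constant. Let $\gamma>0$, $s\notin T_\gamma$, $n=\min s$ and $t=s\setminus\{n\}$, so that $t\notin T_{\gamma[n]}$. Put $q_\gamma(s)=(n,q_{\gamma[n]}(t))$ for successor $\gamma$, and $q_\gamma(s)=(\gamma[n],q_{\gamma[n]}(t))$ for limit $\gamma$.

By \eqref{rec} and induction, $q_\gamma^{-1}[A]\in\cS$ for all $A\in\fin^\gamma$. Hence, if $z$ is $\I$-sparse with values outside $T_\gamma$, then $q_\gamma\circ z$ witnesses (a).
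\end{proof}

\section{The counterexample at limit levels}

Fix $\lambda$. For $s,t\in\FS$ write $t\preceq s$ if every element of $t$ is greater than or equal to some element of $s$, and $|[a,b]\cap s|\geq2$ for all $a<b$ in $t$. Clearly $s\preceq s$. If $t\preceq s$ and $s$ is $f$-sparse, then so is $t$. Put
$$L_n=\{s:\ t\in T_{\lambda[n]}\text{ for all }t\preceq s\},\qquad F_n=(L_0\cup\dots\cup L_n)^+.$$
The family $L_n$ is closed under subsets and $\emptyset\in L_n\subseteq T_{\lambda[n]}$. By Lemma \ref{heights}, $F_n$ is a tree of height at most $\lambda[n]+1$.

\begin{definition}
Let $D'_\lambda$ be the set of all sequences $x=(s_0,\dots,s_m)$, $m\in\omega$, such that $s_0\subseteq\dots\subseteq s_m$ and $s_n\in F_n\setminus L_n$ for $n\leq m$. Let $\rho_n$ be the partial map $x\mapsto s_n$. Define
$$\fin'_\lambda=\{A\subseteq D'_\lambda:\ \rho_n[A]\in\cS\text{ for some }n\}.$$
\end{definition}

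The next lemma is the key to Conjecture \ref{KC}. Its final diagonal step follows the idea of \cite[Theorem 5.1]{Kwela}.

\begin{lemma}\label{universal}
If $\fin^\gamma\leq_K\I$ for all $0<\gamma<\lambda$, then there is an injection $h:\dom(\I)\to D'_\lambda$ such that $h^{-1}[A]\in\I$ for all $A\in\fin'_\lambda$.
\end{lemma}

\begin{proof}
We first describe how to merge two finite sets $v$ and $c=\{c_0<\dots<c_{r-1}\}$. Let
$$w=w(v,c)=v\cup\{c_j:\ 0<j<r-1\text{ and }(c_{j-1},c_{j+1})\cap v=\emptyset\}.$$
If $v$ and $c$ are $f$-sparse, then so is $w$. Indeed, let $a\in v$ and let $c_j$ be one of the added points. Either $a\leq c_{j-1}$, and then $c_j>f(a)$, or $a\geq c_{j+1}>f(c_j)$.

Moreover, $w$ meets each interval $(c_{j-1},c_{j+1})$ with $0<j<r-1$. One such interval lies below $c_3$, and two disjoint ones lie between any two elements of $\theta(c)$. Hence $\theta(c)\preceq w$.

Assume $\dom(\I)=\omega$. By Lemma \ref{heights} and Proposition \ref{char}, for each $n$ there is an $\I$-sparse map $z_n$ with $\theta(z_n(i))\notin T_{\lambda[n]}$ for all $i$. For a fixed $i$ we define sets $s_n(i)$ recursively, starting from $s_{-1}(i)=\emptyset$.

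The set $w=w(s_{n-1}(i),z_n(i))$ is not in $L_n$. Pass from $s_{n-1}(i)$ to $w$ by adding one point at a time, and let $s_n(i)$ be the first set in this chain which is not in $L_n$. If no point was added, then $n>0$ and $s_n(i)\in F_{n-1}$. Otherwise $s_n(i)\in L_n^+$. In both cases $s_n(i)\in F_n\setminus L_n$.

By induction, $s_n(i)$ is $f$-sparse whenever $z_0(i),\dots,z_n(i)$ are. So each map $s_n$ is $\I$-sparse. Put $h(i)=(s_0(i),\dots,s_i(i))$, which is an injection into $D'_\lambda$. If $\rho_n[A]$ has no $f$-sparse member, then
\[h^{-1}[A]\subseteq\{i:\ i<n\text{ or }s_n(i)\text{ is not }f\text{-sparse}\}\in\I.\qedhere\]
\end{proof}

\begin{theorem}\label{rank}
$\fin'_\lambda$ is a $\bS_\lambda$ ideal of rank $\lambda$, and $\fin_\beta\leq_K\fin'_\lambda$ for all $0<\beta<\lambda$.
\end{theorem}

\begin{proof}
Since $\rho_n(x)\subseteq\rho_{n+1}(x)$ whenever the latter is defined, $\rho_n[A]\in\cS$ implies $\rho_{n+1}[A]\in\cS$. Therefore $\fin'_\lambda$ is closed under finite unions and subsets. If $A$ is finite, then $\rho_n[A]=\emptyset$ for large $n$. Lemma \ref{universal} applied to $\I=\fin^\lambda$ shows that $D'_\lambda\notin\fin'_\lambda$. Thus $\fin'_\lambda$ is an ideal. As $\rho_n[A]\subseteq F_n$ and $\hgt(F_n)<\lambda$, it is $\bS_\lambda$ by Lemma \ref{complexity}. In particular, its rank is at most $\lambda$.

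Fix $n$. For $x\in\dom(\rho_n)$ we have $\rho_n(x)\notin L_n$, so we can choose $z(x)\preceq\rho_n(x)$ outside $T_{\lambda[n]}$. For each $f$, the set $\rho_n(x)$ is defined and $f$-sparse for $\fin'_\lambda$-almost all $x$. Hence $\fin'_\lambda$ escapes $T_{\lambda[n]}$, and $\fin^{\lambda[n]}\leq_K\fin'_\lambda$. This gives the last assertion and, by Theorem \ref{ranks}, also $\rk(\fin'_\lambda)\geq\lambda$.
\end{proof}

We distinguish $\fin_\lambda$ from $\fin'_\lambda$ by the following property.

\begin{definition}
Let $0<k<\omega$. An ideal $\I$ is \emph{$(\lambda,k)$-capped} if there is an $\I$-sparse map $w:\dom(\I)\to[\omega]^k$ such that $\I$ escapes every tree of height less than $\lambda$ by some map $z$ satisfying $z(x)\subseteq[0,\min w(x)]$ for $\I$-almost all $x$.
\end{definition}

If $\J\leq_K\I$ and $\J$ is $(\lambda,k)$-capped, then so is $\I$.

\begin{lemma}\label{capped}
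$\fin_\lambda$ is $(\lambda,k)$-capped for every $k>0$.
\end{lemma}

\begin{proof}
For each $f$, almost all points of $\omega^k$ with respect to $\fin^k$ are increasing enumerations of $f$-sparse sets. Let $w(x)$ be the set of entries of $\pi_{k,\lambda}(x)$ if this sequence is defined and increasing, and any $k$-element set otherwise. Then $w$ is $\fin_\lambda$-sparse.

Given a tree $T$ of height less than $\lambda$, let $\gamma=k+\hgt(T)<\lambda$ and take $z$ from Lemma \ref{escape}. By (P2), any total extension of $z\circ\pi_{\gamma,\lambda}$ is as required.
\end{proof}

In the next proof we pass to a larger, nested ideal. For $\lambda=\omega$ this strategy is due to Pelayo G\'omez \cite{Pelayo}.

\begin{lemma}\label{notcapped}
$\fin'_\lambda$ is not $(\lambda,2)$-capped.
\end{lemma}

\begin{proof}
Put $R_n=T_{\lambda[0]}\cup\dots\cup T_{\lambda[n]}$. Let $G(n,f)$ consist of all $s\in\FS$ having an $f$-sparse initial segment outside $R_n$. These families are nonempty, decrease as $n$ and $f$ increase, and have empty intersection. So the subsets of $\FS$ which miss some $G(n,f)$ form an ideal $\cH$. It escapes $R_n$ by the map choosing the shortest initial segment outside $R_n$, where there is one. By Proposition \ref{char} and Lemma \ref{universal}, $\fin'_\lambda\leq_K\cH$. It therefore suffices to show that $\cH$ is not $(\lambda,2)$-capped. Suppose that it is, with witness $w(s)=\{a(s)<b(s)\}$.

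Call $t\in\FS$ \emph{unbounded} if $a$ is unbounded on the end extensions of $t$. List the unbounded sets as $t_0,t_1,\dots$ and choose end extensions $s_j$ of $t_j$ with pairwise distinct values $a(s_j)$. There is $g$ with $g(a(s_j))\geq b(s_j)$ for all $j$. No $w(s_j)$ is $g$-sparse, so the set of all $s_j$ misses some $G(n,f)$. Fix these $n$ and $f$. Then no $f$-sparse set outside $R_n$ is unbounded.

Let $P=R_n^\wedge\setminus R_n$ and $\J=\cS\cap\cP(P)$. Since $\emptyset\notin P$ and $P$ has a $g$-sparse member for every $g$, the family $\J$ is an ideal on $P$. By Lemmas \ref{heights} and \ref{complexity}, $\rk(\J)<\lambda$. We will show that $\J$ escapes every tree of height less than $\lambda$. By Proposition \ref{char} and Theorem \ref{ranks}, this is a contradiction.

For $t\in P$ the families
$$E(t,m,g)=\{t\cup r:\ r\subseteq(\max t,\infty)\text{ is }g\text{-sparse and }t\cup r\notin R_m\}$$
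are nonempty and decrease as $m$ and $g$ increase. Let $\U_t$ be an ultrafilter on $\FS$ containing all of them. If $t$ is $g$-sparse, then $E(t,m,g+g(\max t))\subseteq G(m,g)$ by (S). Hence
\begin{equation}\label{approxH}
\text{every }C\in\cH^\star\text{ belongs to }\U_t\text{ for }\J\text{-almost all }t.
\end{equation}

Let $\hgt(T)<\lambda$ and let $\cH$ escape $T$ by $z$, where $z(s)\subseteq[0,a(s)]$ for $\cH$-almost all $s$. For $\J$-almost all $t$, the function $a$ is bounded on the end extensions of $t$ and, by \eqref{approxH}, $z(s)\subseteq[0,a(s)]$ for $\U_t$-almost all $s$. For such $t$ the map $z$ takes finitely many values on a set from $\U_t$. So it is $\U_t$-almost everywhere equal to a single set $z'(t)$. Define $z'$ arbitrarily elsewhere. Applying \eqref{approxH} to the sets $\{s:z(s)\text{ is }g\text{-sparse and }z(s)\notin T\}$, we see that $\J$ escapes $T$ by $z'$.
\end{proof}

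\begin{theorem}\label{strict}
$\fin_\lambda\not\leq_K\fin'_\lambda$.
\end{theorem}

\begin{proof}
Combine Lemmas \ref{capped} and \ref{notcapped}.
\end{proof}

\section{Kwela's conjecture}

\begin{proof}[Proof of Theorem \ref{A}]
The class and the rank of $\fin'_\lambda$ are given by Theorem \ref{rank}. We check the equivalence of the conditions in Conjecture \ref{KC}.

(a)$\implies$(b): This is trivial.

(b)$\implies$(d): Use Theorem \ref{rank}.

(d)$\implies$(c): Use Lemma \ref{kat}(b).

(c)$\implies$(a): We have $\fin^\gamma\leq_K\fin_{\gamma+1}\leq_K\I$ for all $0<\gamma<\lambda$. Lemma \ref{universal} provides an injective witness for $\fin'_\lambda\leq_K\I$, and Lemma \ref{kat}(a) applies.

Finally, $\I=\fin_\lambda$ satisfies (d), so $\fin'_\lambda\sqsubseteq\fin_\lambda$. The remaining assertion is Theorem \ref{strict}.
\end{proof}

For $\lambda=\omega$ our ideal and Kwela's have the same universal property. Thus each contains an isomorphic copy of the other, which justifies the common notation.

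\section{Which canonical ideals can an ideal of a given rank contain?}

In this section we raise the rank of an ideal while controlling which canonical ideals it contains.

Let $\Omega_m$ be the set of all functions $u:2^m\to2$ and let $\Omega=\bigcup_m\Omega_m$. Put $\mu_m(A)=|A\cap\Omega_m|/|\Omega_m|$ and
$$\Z=\{A\subseteq\Omega:\ \lim_m\mu_m(A)=0\}.$$
Like every density ideal, $\Z$ is a $\bP_3$ P-ideal. That is, any countably many of its members are contained, modulo finite sets, in a single member.

We use a version of Hausdorff's independent family. For $y\in2^\omega$ and $e\in2$ let
$$C_y^e=\bigcup_m\{u\in\Omega_m:\ u(y\res m)=e\}.$$
For finite $p\subseteq2^\omega\times2$ put $[p]=\bigcap_{(y,e)\in p}C_y^e$, with $[\emptyset]=\Omega$. If $p$ is a function, we call it a \emph{condition}. In that case $\mu_m([p])=2^{-|p|}$ for large $m$, so $[p]\notin\Z$.

\begin{definition}
Let $\J$ be an ideal on $X$ and let $B\subseteq2^\omega$ have characteristic function $\chi_B$. The family $\J[B]$ consists of all $A\subseteq X\times\Omega$ such that, for some finite $E\subseteq2^\omega$,
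$$\{x\in X:\ A_x\cap[\chi_B\res E]\notin\Z\}\in\J.$$
\end{definition}

This is an ideal containing $\J\otimes\Z$. In particular, $\J\leq_K\J\otimes\fin\leq_K\J[B]$. Moreover,
\begin{equation}\label{reduction}
\text{the continuous map }y\mapsto X\times C_y^0\text{ sends }B\text{ into }\J[B]\text{ and }2^\omega\setminus B\text{ into }\J[B]^\star.
\end{equation}

To estimate the complexity of $\J[B]$ we must restrict the quantifier over $E$ to a countable set. We use a maximal disjoint family, as in the proof of the sunflower lemma.

\begin{lemma}\label{support}
There is a countable family $\Phi$ of maps $\cP(\Omega)\to2^\omega$ of finite class such that, writing $Q(A)=\{\varphi(A):\varphi\in\Phi\}$, for every $A\subseteq\Omega$ and every condition $p$ we have
$$A\cap[p]\in\Z\implies A\cap[p\res Q(A)]\in\Z.$$
\end{lemma}

\begin{proof}
Fix $n\geq1$ and a rational $\varepsilon>0$, and choose $N\geq1$ with $(1-2^{-n})^N<\varepsilon/2$. Given $A$, let $M=\{m:\mu_m(A)\geq\varepsilon\}$. For $m\in M$, call a partial function $q$ from $2^m$ to $2$ \emph{thin} if $|q|\leq n$ and
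$$\mu_m(\{u\in A:\ q\subseteq u\})<\frac{\varepsilon}{2N}.$$
Thin functions are nonempty. There are no $N$ of them with pairwise disjoint domains, since by independence this would give $\mu_m(A)<\varepsilon/2+(1-2^{-n})^N<\varepsilon$. A maximal family of thin functions with disjoint domains therefore yields a tuple $\sigma^m\in(2^m)^{nN}$ such that the domain of each thin function contains an entry of $\sigma^m$. Take the first such tuple in a fixed ordering. It depends only on $A\cap\Omega_m$.

Extend the entries by zeros and regard $\sigma^m$ as a point of $(2^\omega)^{nN}\cong2^\omega$. If $M$ is infinite, let $(\varphi_i(A))_{i<nN}$ be the lexicographically least cluster point of $(\sigma^m)_{m\in M}$. Otherwise let it be zero. Each bit of this point is decided by finitely many $\bP_2$ statements of the form ``for infinitely many $m\in M$, the point $\sigma^m$ extends $\tau$'', with $\tau\in2^{<\omega}$. So the maps $\varphi_i$ are of finite class. Let $\Phi_0$ collect these maps for all $n$ and $\varepsilon$.

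We claim that if $A\notin\Z$ and $A\cap[p]\in\Z$, then $\varphi(A)\in\dom(p)$ for some $\varphi\in\Phi_0$. Take $n=|p|$ and $\varepsilon$ for which $M$ is infinite. For large $m\in M$, the set $\{(y\res m,p(y)):y\in\dom(p)\}$ is a thin function. Pass to a subsequence of $(\sigma^m)_{m\in M}$ converging to the chosen cluster point. There are $y\in\dom(p)$ and $i$ such that $y\res m$ is the $i$th entry of $\sigma^m$ for infinitely many terms of this subsequence. Then $y=\varphi_i(A)$, proving the claim.

Let $\Phi$ be the least family containing $\Phi_0$ and containing the map
$$A\mapsto\varphi\Big(A\cap\bigcap_{j<r}C^{e_j}_{\psi_j(A)}\Big)$$
whenever $\varphi\in\Phi_0$, $\psi_0,\dots,\psi_{r-1}\in\Phi$ and $e_0,\dots,e_{r-1}\in2$. It is countable and consists of maps of finite class.

Suppose that $A\cap[p]\in\Z$ but $A'=A\cap[p\res Q(A)]\notin\Z$. Apply the claim to $A'$ and $p\res(2^\omega\setminus Q(A))$. We get $\varphi\in\Phi_0$ with $\varphi(A')\notin Q(A)$, contrary to the definition of $\Phi$.
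\end{proof}

\begin{proposition}\label{borel}
If $\omega\leq\xi<\omega_1$, $\J$ is $\bS_\xi$ and $B$ is $\bD_\xi$, then $\J[B]$ is $\bS_\xi$. In particular, $\J[B]$ is Borel whenever $\J$ and $B$ are.
\end{proposition}

\begin{proof}
By Lemma \ref{support}, if $E$ witnesses $A\in\J[B]$, then so does $E\cap\bigcup_xQ(A_x)$. Thus $A\in\J[B]$ if and only if there is a finite sequence of triples $(x_j,\varphi_j,e_j)\in X\times\Phi\times2$ such that the points $y_j=\varphi_j(A_{x_j})$ satisfy
$$\chi_B(y_j)=e_j\text{ for all }j\quad\text{and}\quad\Big\{x:\ A_x\cap\bigcap_jC^{e_j}_{y_j}\notin\Z\Big\}\in\J.$$
There are countably many such sequences. For each of them, the points $y_j$ and the displayed subset of $X$ are functions of $A$ of finite class. Hence the displayed statement defines a $\bS_\xi$ set.
\end{proof}

Next we show that, whatever $B$ is, a $\J[B]$-sparse map is at most one point longer than a $\J$-sparse one.

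\begin{lemma}\label{onepoint}
Let $z$ be $\J[B]$-sparse. There are ultrafilters $\U_x$ on $\Omega$, for $x\in X$, and a $\J$-sparse map $t$ such that:
\begin{itemize}
\item[(a)] if $C\in\J[B]^\star$, then $C_x\in\U_x$ for $\J$-almost all $x$;
\item[(b)] for $\J$-almost all $x$ and $\U_x$-almost all $u$, the set $z(x,u)$ is an end extension of $t(x)$ by at most one point.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a_{x,0}(u),a_{x,1}(u),\dots$ list $z(x,u)$ in increasing order, with $a_{x,i}(u)=\infty$ for $i\geq|z(x,u)|$.

If $A\notin\Z$ and $a:\Omega\to\omega\cup\{\infty\}$, then $a$ is constant or finite-to-one on some subset of $A$ outside $\Z$. Indeed, if all fibres of $a\res A$ are in $\Z$, remove from $A$ a member of $\Z$ almost containing each of them. By closing off in $\omega$ steps, we obtain countable sets $\mathcal A\subseteq\cP(\Omega)\setminus\Z$ and $Q\subseteq2^\omega$ such that:
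\begin{itemize}
\item $Q(A)\subseteq Q$ for all $A\in\mathcal A$;
\item $[\chi_B\res E]\in\mathcal A$ for all finite $E\subseteq Q$;
\item for all $A\in\mathcal A$, $x$ and $i$, the function $a_{x,i}$ is constant or finite-to-one on some subset of $A$ belonging to $\mathcal A$.
\end{itemize}
As $X$ is infinite, there are finite sets $E_x\subseteq Q$ such that every $y\in Q$ lies in $E_x$ for all but finitely many $x$.

Fix $x$ and choose sets $[\chi_B\res E_x]\supseteq A^0\supseteq A^1\supseteq\dots$ in $\mathcal A$ with $a_{x,i}$ constant or finite-to-one on $A^i$. By Lemma \ref{support}, $A^i\cap[\chi_B\res E]\notin\Z$ for all finite $E\subseteq2^\omega\setminus Q$. These intersections are downward directed, so some ultrafilter $\U_x\supseteq\Z^\star$ contains all of them. It is nonprincipal. For any finite $E\subseteq2^\omega$ we have $[\chi_B\res E]\in\U_x$ as soon as $E\cap Q\subseteq E_x$, hence for all but finitely many $x$. Together with $\U_x\supseteq\Z^\star$, this gives (a).

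For each $x$ one of the following two cases holds. Here ``almost everywhere'' refers to $\U_x$.

\emph{Case 1.} Every $a_{x,i}$ is almost everywhere equal to a finite constant $c_i$. Call $x$ \emph{bad} and choose $g_x$ with $g_x(c_i)\geq c_{i+1}$ for all $i$.

\emph{Case 2.} There is a least $i$ for which $a_{x,i}$ is not almost everywhere a finite constant. Let $t(x)=\{c_0,\dots,c_{i-1}\}$ consist of the preceding constants. If $a_{x,i+1}=\infty$ almost everywhere, the conclusion of (b) holds at $x$. Otherwise call $x$ \emph{bad}. Then there is $A\in\U_x$ on which $a_{x,i}$ and $a_{x,i+1}$ are finite and $a_{x,i}$ is finite-to-one. Choose $g_x$ with $g_x(a_{x,i}(u))\geq a_{x,i+1}(u)$ for all $u\in A$.

Let $f$ eventually dominate each of the countably many functions $g_x$. If $x$ is bad, then for $\U_x$-almost all $u$ the set $z(x,u)$ is not $f$-sparse. In Case 1 this is witnessed by $c_i,c_{i+1}$ for one large $i$. In Case 2 it is witnessed by $a_{x,i}(u),a_{x,i+1}(u)$ for all but finitely many $u\in A$. By (a), the bad points form a set in $\J$. Defining $t$ arbitrarily on this set, we obtain (b).

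Finally, fix any $g$. By (a) and (b), for $\J$-almost all $x$ the set $t(x)$ is contained in a $g$-sparse set $z(x,u)$. So $t$ is $\J$-sparse.
\end{proof}

\begin{proposition}\label{cancel}
Let $\J$ be an ideal and $B\subseteq2^\omega$.
\begin{itemize}
\item[(a)] If $0<\gamma<\omega_1$ and $\fin^{1+\gamma}\leq_K\J[B]$, then $\fin^\gamma\leq_K\J$.
\item[(b)] If $\J[B]$ is $(\lambda,3)$-capped, then $\J$ is $(\lambda,2)$-capped.
\end{itemize}
\end{proposition}

\begin{proof}
(a): By Lemma \ref{heights} and Proposition \ref{char}, $\J[B]$ escapes $T_\gamma^\wedge$ by some $z$. Take $t$ from Lemma \ref{onepoint}. For $\J$-almost all $x$, some end extension of $t(x)$ by at most one point lies outside $T_\gamma^\wedge$, so $t(x)\notin T_\gamma$. Thus $\J$ escapes $T_\gamma$.

(b): Apply Lemma \ref{onepoint} to a witness $w$, obtaining $\U_x$ and $t$. For $\J$-almost all $x$ we have $|t(x)|\geq2$, and $\min w(x,u)=\min t(x)$ for $\U_x$-almost all $u$. For these $x$ let $w'(x)$ consist of the first two elements of $t(x)$, and let $w'(x)$ be any pair otherwise. Then $w'$ is $\J$-sparse.

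Let $\hgt(T)<\lambda$ and let $\J[B]$ escape $T$ by a map $z$ which is almost everywhere bounded by $\min w$. By Lemma \ref{onepoint}(a), for $\J$-almost all $x$ we have $z(x,u)\subseteq[0,\min w'(x)]$ for $\U_x$-almost all $u$. So $z(x,\cdot)$ is $\U_x$-almost everywhere equal to a single set $z'(x)\subseteq[0,\min w'(x)]$. By Lemma \ref{onepoint}(a) again, $\J$ escapes $T$ by $z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Every ideal contains a copy of $\fin_1$. By Theorem \ref{ranks}, an analytic ideal $\I$ thus satisfies $2\leq\kappa(\I)\leq\rk(\I)+1$, and $\kappa(\I)=2$ forces $\rk(\I)=1$. This proves necessity. The pairs $(\xi,\xi+1)$ are realized by $\fin_\xi$.

Let $3\leq\alpha\leq\xi$. We first choose a Borel ideal $\J$ such that, for every $B\subseteq2^\omega$,
\begin{equation}\label{cut}
\fin_\beta\leq_K\J[B]\text{ for all }0<\beta<\alpha,\qquad\text{and}\qquad\fin_\alpha\not\leq_K\J[B].
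\end{equation}
\begin{itemize}
\item If $\alpha=n+2$ is finite, let $\J=\fin^n$. Then $\fin_{n+1}=\J\otimes\fin\leq_K\J[B]$. By Proposition \ref{cancel}(a), $\fin_\alpha\leq_K\J[B]$ would imply $\fin^{n+1}\leq_K\fin^n$, contradicting Theorem \ref{ranks}.
\item If $\alpha=\eta+1$ with $\eta$ infinite, let $\J=\fin_\eta$. The first part of \eqref{cut} follows from $\J\leq_K\J[B]$. Since $\fin_\alpha=\fin^{1+\eta}=\fin^\eta$, Proposition \ref{cancel}(a) shows that $\fin_\alpha\leq_K\J[B]$ would imply $\fin_{\eta+1}\leq_K\fin_\eta$, again a contradiction.
\item If $\alpha$ is limit, let $\J=\fin'_\alpha$. The first part of \eqref{cut} follows from Theorem \ref{rank}. By Lemma \ref{notcapped} and Proposition \ref{cancel}(b), $\J[B]$ is not $(\alpha,3)$-capped. So the second part follows from Lemma \ref{capped}.
\end{itemize}

Suppose that $\alpha$ is limit or $\alpha+\omega\leq\xi$. Then $\xi$ is infinite and $\J$ is $\bS_\xi$. Choose a $\bD_\xi$ set $B\subseteq2^\omega$ which is not $\bS_\eta$ for any $\eta<\xi$ (see \cite[Section 22]{Kechris}), and put $\I=\J[B]$. By Proposition \ref{borel}, $\I$ is $\bS_\xi$, so $\rk(\I)\leq\xi$. By \eqref{reduction}, $B$ is $\bS_{1+\rk(\I)}$, so $\rk(\I)=\xi$. By \eqref{cut} and Lemma \ref{kat}(b), $\kappa(\I)=\alpha$.

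In the remaining cases let $D=\dom(\fin_\xi)$, identify $\cP(D)$ with $2^\omega$ and put $B=\fin_\xi$. On the disjoint union of $X\times\Omega$ and $D$ consider the ideal
$$\I=\{A\sqcup A':\ A\in\J[B],\ A'\in\fin_\xi\}.$$
It is Borel by Proposition \ref{borel}. The two inclusion maps witness $\I\leq_K\J[B]$ and $\I\leq_K\fin_\xi$. Hence $\fin_\alpha\not\leq_K\I$ and $\rk(\I)\leq\xi$. For $0<\beta<\alpha$, witnesses for $\fin_\beta\leq_K\J[B]$ and $\fin_\beta\leq_K\fin_\xi$ together form a witness for $\fin_\beta\leq_K\I$. So $\kappa(\I)=\alpha$. Finally, by \eqref{reduction}, the continuous map $y\mapsto(X\times C^0_y)\sqcup y$ sends $\fin_\xi$ into $\I$ and $\fin_\xi^\star$ into $\I^\star$. Therefore $\rk(\I)\geq\xi$.
\end{proof}

It was suggested in \cite{Kwela} that Conjecture \ref{DSR} might be repaired at limit levels by replacing $\fin_\lambda$ with $\fin'_\lambda$. Taking $\xi=\lambda$ in Theorem \ref{B} shows that condition (c) of Conjecture \ref{KC} can fail at any prescribed level from $3$ on.

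\begin{corollary}
For all $3\leq\alpha<\lambda$ there is a $\bS_\lambda$ ideal $\I$ of rank $\lambda$ with $\kappa(\I)=\alpha$. No such ideal contains an isomorphic copy of $\fin'_\lambda$.
\end{corollary}

\end{document}
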